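\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\proj}[1]{|#1\rangle\!\langle#1|}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PL}{P_N^{\mathrm{LOCC}}}
\newcommand{\PG}{P_N^{\mathrm{G}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}

\title{Detecting Noisy Gates by Channel Discrimination:\\ A Noise Threshold for Local Resources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bae and Singal showed that local resources optimally discriminate a two-qubit gate from its depolarized version, provided that the gate is used once and ancillas are forbidden. We treat bipartite gates of any dimension and many uses, and we compare local operations and classical communication (LOCC) with unrestricted strategies, which may be entangled, ancilla-assisted and adaptive. For every gate, the ratio of the two optimal error probabilities tends to one below an explicit positive noise fraction. For every non-product gate, it grows exponentially beyond the noise fraction at which the gate becomes separable. The transition occurs exactly at the separability point if and only if the gate has operator Schmidt rank two or a flat Schmidt spectrum. This covers qubit-controlled, Clifford and dual-unitary gates. For flat spectra we determine the optimal adaptive LOCC error at every noise fraction, up to a factor $1+o(1)$.
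\end{abstract}

\section{Introduction}

A gate that acts across two laboratories can create entanglement, and the best test of such a gate generally consumes entanglement. This is awkward when the gate under test is the only source of entanglement available. It is therefore useful to know when a test by local operations and classical communication (LOCC) loses nothing.

Bae and Singal \cite{BS} posed this question for a gate $U$ and its noisy counterpart
\begin{equation}\label{eq:noise}
\N_U^p(\rho)=(1-p)\,U\rho U^\dagger+p\,\tr[\rho]\,\I/D,
\end{equation}
where $D$ is the total dimension. For two qubits and a single use, they proved that a product input and local measurements are as good as any strategy without ancillas. Their test misses the noisy gate with probability $1-3p/4$.

That result has two limitations. First, it relies on finding a product state that $U$ maps to a product state. This is possible for every $U$ only when one party is a qubit or both are qutrits \cite{CDJYY}. Second, the benchmark excludes ancillas. With them, the probability of a miss falls to $1-15p/16$. A confident verdict also takes many uses of the gate, and then this difference compounds exponentially.

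We remove both limitations. The gate is an arbitrary bipartite unitary, it is used $N$ times, and the benchmark is the best strategy of any kind. We find that LOCC asymptotically matches this benchmark below a noise threshold, and fails to match it above.

Sec.~\ref{sec:summary} reviews earlier work and states the results. Sec.~\ref{sec:problem} sets up the problem and computes the unrestricted optimum. Sec.~\ref{sec:main} contains the LOCC protocol, the bounds on all LOCC strategies, and the threshold theorem. Sec.~\ref{sec:examples} works out examples, Sec.~\ref{sec:states} draws consequences for states, and Sec.~\ref{sec:conclusion} lists what remains open.

\section{Summary of Results}\label{sec:summary}

Local verification of gates is studied in \cite{ZZ}, and channel discrimination by testers with positive partial transpose (PPT) in \cite{ZHKW}. Without a locality constraint, the number of uses needed to test for depolarizing noise is known up to constant factors \cite{GJD}.

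The closest results concern many copies of a bipartite pure state $\psi$ with largest Schmidt coefficient $s_1$. Nathanson \cite{Nat} tested $\psi^{\otimes N}$ against all states whose overlap with it is at most $F^N$. He showed that LOCC attains the global error exponent exactly when $F\geq s_1^2$. Applied to Choi states, this gives a sufficient condition for our problem at the level of exponents. His converse uses a worst-case alternative and does not apply to Eq.~\eqref{eq:noise}. Exact LOCC exponents are known for a pure state against white noise \cite{HO}, and for a maximally entangled state against its orthogonal complement \cite{CWY}. The Stein exponent is known for a $d\times d$ maximally entangled state against isotropic states of fidelity at most $1/d^2$ \cite{RSB}. These cases do not include the mixtures of $\psi$ with white noise for $0<p<1$, and they do not involve adaptively chosen inputs.

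To state our results, let $s_1\geq\dots\geq s_r>0$ be the operator Schmidt coefficients of $U$, normalized by $\sum_i s_i^2=1$. We call $U$ \emph{flat} if they are all equal. Product gates ($r=1$) can be tested optimally by local means, so we assume $r\geq2$ and $0<p\leq 1$ throughout. Put
\begin{equation}\label{eq:FG}
\alpha=1-p,\qquad \beta=\frac{p}{D^2},\qquad F=\alpha+\beta,\qquad G=\alpha\sum_i s_i^4+\beta\Big(\sum_i s_i\Big)^2,
\end{equation}
and define two noise fractions $0<p_-\leq p_+<1$ by
\begin{equation}\label{eq:thresholds}
p_\pm=\frac{D^2\theta_\pm}{1+D^2\theta_\pm},\qquad
\theta_-=\frac{\sum_{i\neq j}s_i^2s_j^2}{\sum_{i\neq j}s_is_j},\qquad \theta_+=s_1s_2 .
\end{equation}
Thus $p=p_\pm$ means $\beta=\alpha\theta_\pm$. The Choi state of $\N_U^p$ is separable exactly when $p\geq p_+$ \cite{VT,HN}. Moreover,
\begin{equation}\label{eq:FminusG}
F-G=\alpha\sum_{i\neq j}s_i^2s_j^2-\beta\sum_{i\neq j}s_is_j,
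\end{equation}
so $G<F$ exactly when $p<p_-$.

Let $q$ be the prior probability of the noisy gate. For large $N$, the unrestricted optimal error probability is $qF^N$ (Lemma~\ref{lem:global}). We prove the following.
\begin{enumerate}
\item An LOCC protocol with two messages has error at most $q(F^N+G^N)(1+o(1))$ (Theorem~\ref{thm:protocol}). For $p<p_-$ it therefore attains the unrestricted optimum, including the prefactor.
\item For $p>p_+$, every LOCC strategy is exponentially worse than the unrestricted optimum, whatever its adaptivity, local memory or number of rounds (Theorem~\ref{thm:converse}).
\item There is a threshold $p_*\in[p_-,p_+]$ for asymptotic optimality of LOCC. It equals $p_+$ if and only if $r=2$ or $U$ is flat (Theorem~\ref{thm:threshold}).
\item For flat gates the optimal LOCC error is $q(F^N+G^N)(1+o(1))$ at every $p$, and we obtain it exactly for $N\leq3$ (Theorem~\ref{thm:flat}).
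\end{enumerate}

For every two-qubit gate with $r\geq 2$ and every $p<1$, we have $\max\{F,G\}<\alpha+4\beta=1-3p/4$. Our protocol is therefore exponentially better than repeating the test of \cite{BS}. The price is that each party needs local ancillas and a local quantum memory.

\section{Identification of a gate from many uses}\label{sec:problem}

Alice and Bob hold systems $A$ and $B$ of dimensions $d_A$ and $d_B$, with $D=d_Ad_B$. A box applies $U$ with prior probability $1-q$ and $\N_U^p$ with prior probability $q$, where $0<q<1$. It applies the same channel in each of $N$ uses. At the end the parties either accept the box as ideal or reject it.

A \emph{global} strategy may perform arbitrary quantum operations before, between and after the uses. An \emph{LOCC} strategy starts without shared entanglement and may perform arbitrary LOCC operations at those times. In particular, it may keep and exploit entanglement created by the box itself. We write $\PG$ and $\PL$ for the infimum of the error probability over each class.

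Let $\ket{\Phi}$ be the product of normalized maximally entangled states on $AA'$ and $BB'$, and let $J(\Lambda)=(\Lambda\otimes\mathrm{id})(\proj{\Phi})$ be the Choi state of a channel $\Lambda$. Across the cut $AA':BB'$, the two Choi states are
\begin{equation}\label{eq:choi}
\psi=\proj{\psi},\quad \ket{\psi}=\sum_{i=1}^r s_i\ket{ii},\qquad\text{and}\qquad \sigma=\alpha\psi+\beta\,\I .
\end{equation}
We write $\ket{\Psi}=\ket{\psi}^{\otimes N}$ and $\Psi=\proj{\Psi}$. The next lemma is the standard description of strategies by testers \cite{CDP}. We include the proof to cover the LOCC case.

\begin{lem}\label{lem:tester}
For every strategy there is an operator $T\geq0$ such that every channel $\Lambda$ is accepted with probability $\tr[T\,J(\Lambda)^{\otimes N}]$. For an LOCC strategy, $T$ is separable between Alice and Bob.
\end{lem}

\begin{proof}
Refine the strategy so that its initial states are pure, each outcome has one Kraus operator, and all remaining systems are finally measured in local bases. Fix a complete record $h$ of outcomes, and insert operators $K_1,\dots,K_N$ in the $N$ uses. The amplitude of $h$ is multilinear in the $K_j$, so it equals $\bra{v_h}\bigotimes_j(K_j\otimes\I)\ket{\Phi}$ for some vector $v_h$. Summing over the Kraus operators of $\Lambda$ shows that $h$ has probability $\bra{v_h}J(\Lambda)^{\otimes N}\ket{v_h}$.

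Let $T$ be the sum of $\proj{v_h}$ over the accepting records. Taking $\Lambda$ completely depolarizing gives $\tr\, T\leq D^{2N}$, so the sum converges.

In an LOCC strategy, if each $K_j=X_j\otimes Y_j$, the amplitude is a multilinear function of the $X_j$ times a multilinear function of the $Y_j$. Hence $v_h$ is a product vector. The separable cone is closed, so unbounded numbers of rounds and limits of strategies are covered as well.
\end{proof}

The error probability of a strategy is thus
\begin{equation}\label{eq:error}
e(T)=(1-q)(1-\tr[T\Psi])+q\,\tr[T\sigma^{\otimes N}] .
\end{equation}
Since $0\leq\tr[T\Psi]\leq1$, for any $L\geq0$ we have
\begin{equation}\label{eq:ratio}
\tr[T\sigma^{\otimes N}]\geq L\,\tr[T\Psi]\quad\Longrightarrow\quad e(T)\geq\min\{1-q,\;qL\}.
\end{equation}

\begin{lem}\label{lem:global}
$\PG=\min\{1-q,\,qF^N\}$. Moreover, $\PL>\PG$ whenever $qF^N<1-q$.
\end{lem}

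\begin{proof}
Since $\sigma\geq F\psi$, Eq.~\eqref{eq:ratio} applies with $L=F^N$. Always rejecting gives error $1-q$. Preparing $N$ Choi states and projecting onto $\Psi$ gives error $qF^N$.

Suppose now that $qF^N<1-q$ and $\PL=\PG$. By compactness, some separable $T$ with $\tr[T\Psi]\leq1$ has $e(T)=qF^N$. This forces $\tr[T\Psi]=1$ and $\tr[T(\sigma^{\otimes N}-F^N\Psi)]=0$. The operator $\sigma^{\otimes N}-F^N\Psi$ is positive definite on the orthogonal complement of $\ket\Psi$. Hence $T=\Psi$, which is entangled, a contradiction.
\end{proof}

Once ancillas are admitted, exact equality of the local and global errors is therefore impossible whenever testing is of any use. The strongest statement one can hope for is that
\[
R_N=\PL/\PG
\]
tends to one. When this happens, we say that \emph{LOCC is asymptotically optimal} at $p$.

This property is monotone in $p$. Both $F^{-N}$ and the operator
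\[
\sigma^{\otimes N}/F^N=\big(\psi+(\beta/F)(\I-\psi)\big)^{\otimes N}
\]
are nondecreasing in $p$. Hence so is $e(T)/F^N$ for each strategy, and so is $\PL/F^N$. There is thus a threshold $p_*$, depending on $U$, such that LOCC is asymptotically optimal for $p<p_*$ and is not for $p>p_*$. The value of $q$ affects $e(T)$ only through the weights of its two terms, and all bounds on $p_*$ below hold for every $q$.

\section{Optimal discrimination with local resources}\label{sec:main}

\subsection{An LOCC protocol}

The protocol has the three-step form introduced by Owari and Hayashi for testing against white noise \cite{OH,HO}. We choose the first measurement so that the whole test operator, and not only its trace, can be bounded. The bound contains the operator $S\otimes S$ defined below, which is familiar from the robustness of entanglement \cite{VT}.

Each party feeds the box with halves of locally prepared maximally entangled states. After $N$ uses they share $\Psi$ or $\sigma^{\otimes N}$. For strings $x\in\{1,\dots,r\}^N$ put $s_x=\prod_j s_{x_j}$, so that $\ket{\Psi}=\sum_x s_x\ket{xx}$. Let
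\[
m=s_1^N=\max_x s_x,\qquad \pi_x=s_x/m .
\]
Let $\omega$ be a random set of strings that contains each $x$ independently with probability $\pi_x$. It always contains $(1,\dots,1)$. Define
\[
Z_\omega=\sum_{x\in\omega}\frac{s_x^2}{\pi_x}=m\sum_{x\in\omega}s_x,\qquad\text{so that}\quad \E Z_\omega=1 .
\]

\begin{enumerate}
\item Alice measures with Kraus operators
\[
K_\omega=\sqrt{\Pr(\omega)}\sum_{x\in\omega}\pi_x^{-1/2}\proj{x}
\]
and sends $\omega$ to Bob. The operators $K_\omega^2$ sum to the projector onto the span of the $\ket{x}$. On the complementary outcome she rejects.

\item For $z\in\{\pm1,\pm i\}^\omega$, let $\ket{u_z}=\sum_{x\in\omega}z_x\ket{x}$, and let $\ket{\bar u_z}$ be its complex conjugate. Bob measures with effects $4^{-|\omega|}\proj{\bar u_z}$ and sends $z$ to Alice. These effects sum to $\sum_{x\in\omega}\proj{x}$. On the complementary outcome he rejects.

\item Alice tests whether her system is in the unit vector
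\[
\ket{\chi}=Z_\omega^{-1/2}\sum_{x\in\omega}s_x\pi_x^{-1/2}z_x\ket{x},
\]
and accepts if it is.
\end{enumerate}
The protocol depends on $U$ and $N$, but not on $p$ or $q$.

\begin{theorem}\label{thm:protocol}
The protocol accepts $U$ with certainty. It accepts $\N_U^p$ with probability at most
\begin{equation}\label{eq:achieve}
\frac{1+m/2}{1-\sqrt m}\,\big(F^N+G^N\big)+e^{-1/(2m)},\qquad m=s_1^N .
\end{equation}
Consequently $\PL\leq q\,(F^N+G^N)(1+o(1))$.
\end{theorem}

\begin{proof}
In the ideal case the complementary outcomes never occur, and $(K_\omega\otimes\bra{\bar u_z})\ket{\Psi}$ is proportional to $\ket{\chi}$. So $U$ is always accepted.

We next compute the test operator. Since $s_x/\pi_x=m$, we have
\[
K_\omega\ket{\chi}=m\sqrt{\Pr(\omega)/Z_\omega}\;\ket{u_z}.
\]
Averaging over the phases $z$ gives $T=\sum_\omega T_\omega$, where
\begin{gather*}
T_\omega=\Pr(\omega)\,\frac{m^2}{Z_\omega}\,W_\omega,\\
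W_\omega=\E_z\big[\proj{u_z}\otimes\proj{\bar u_z}\big]
=\sum_{x,y\in\omega}\ket{xx}\!\bra{yy}+\sum_{\substack{x,y\in\omega\\x\neq y}}\proj{xy}.
\end{gather*}
Two distinct strings both lie in $\omega$ with probability $s_xs_y/m^2$. With $S=\sum_x s_x\proj{x}$, it follows that
\begin{align}
m^2\,\E W_\omega&=\sum_{x\neq y}s_xs_y\big(\ket{xx}\!\bra{yy}+\proj{xy}\big)+m\sum_x s_x\proj{xx}\label{eq:W}\\
&\leq\Psi+S\otimes S+m\sum_x s_x\proj{xx}.\nonumber
\end{align}
The three terms in the last line are tensor powers. Their expectations in $\sigma^{\otimes N}$ are $F^N$, $G^N$ and $H^N$, where
\[
H=s_1\Big(\alpha\sum_i s_i^3+\beta\sum_i s_i\Big).
\]
The Cauchy--Schwarz inequality gives $\sum_i s_i^3\leq(\sum_i s_i^4)^{1/2}$, and a second application gives $H\leq s_1\sqrt{FG}$. Hence $H^N\leq m(F^N+G^N)/2$.

Call $\omega$ \emph{bad} if $Z_\omega<1-\sqrt m$. Since $W_\omega\geq0$, the sets that are not bad contribute at most $m^2\,\E W_\omega/(1-\sqrt m)$ to $T$. This accounts for the first term of Eq.~\eqref{eq:achieve}.

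For bad sets we use $T_\omega\leq K_\omega^2\otimes\I$, together with
\[
\sum_{\omega\text{ bad}}K_\omega^2=\sum_x\Pr(\text{bad}\mid x\in\omega)\,\proj{x}\leq\Pr(\text{bad})\,\I .
\]
The inequality holds because inclusions are independent and adding $x$ to $\omega$ can only increase $Z_\omega$.

Finally, $Z_\omega/m^2$ is a sum of independent variables with values in $[0,1]$, and its mean is $\mu=m^{-2}$. By the Chernoff bound, such a sum is below $(1-\delta)\mu$ with probability at most $e^{-\delta^2\mu/2}$. Taking $\delta=\sqrt m$ gives $\Pr(\text{bad})\leq e^{-1/(2m)}$. As $s_1<1$, this is doubly exponentially small in $N$, and hence $o(F^N)$.
\end{proof}

\subsection{Limits of adaptive LOCC strategies}

For the converse we seek an inequality between single-use operators that survives tensor powers. Such certificates were used for Werner and isotropic states in \cite{MW,CWY,RSB}. Ours replaces $\sigma$ by an operator whose partial transpose differs only on the antisymmetric vectors and outside the Schmidt supports. It is akin to the sign change in Rains's shadow enumerators \cite{Rains}. Let $\Gamma$ denote transposition on Bob's side in the Schmidt basis.

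\begin{lem}\label{lem:dual}
Let $C=\sum_{i,j=1}^r C_{ij}\ket{ii}\!\bra{jj}$ be positive semidefinite, with real entries satisfying
\begin{equation}\label{eq:C}
C_{ii}=\alpha s_i^2+\beta,\qquad \alpha s_is_j\leq C_{ij}\leq\beta\quad(i\neq j).
\end{equation}
Then, for every $N$ and every $T$ with $T\geq0$ and $T^\Gamma\geq0$,
\[
\tr[T\sigma^{\otimes N}]\geq\tr[T\,C^{\otimes N}].
\]
\end{lem}

\begin{proof}
Put
\[
\tau=C+\sum_{i\neq j}(\beta+\alpha s_is_j-C_{ij})\proj{ij},
\]
so that $\tau\geq C\geq0$. The operators $\sigma^\Gamma$ and $\tau^\Gamma$ have a common eigenbasis, with the following eigenvalues for $i\neq j$ in $\{1,\dots,r\}$:
\[
\begin{array}{c|c|c}
\text{eigenvector}&\sigma^\Gamma&\tau^\Gamma\\\hline
\ket{ii}&\alpha s_i^2+\beta&\alpha s_i^2+\beta\\
\ket{ij}+\ket{ji}&\beta+\alpha s_is_j&\beta+\alpha s_is_j\\
\ket{ij}-\ket{ji}&\beta-\alpha s_is_j&\beta+\alpha s_is_j-2C_{ij}\\
\text{orthogonal to all of these}&\beta&0
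\end{array}
\]
By Eq.~\eqref{eq:C}, in each row the absolute value of the last entry is at most the middle entry. Multiplying eigenvalues gives $(\sigma^\Gamma)^{\otimes N}\geq(\tau^\Gamma)^{\otimes N}$. Therefore
\[
\tr[T\sigma^{\otimes N}]=\tr[T^\Gamma(\sigma^\Gamma)^{\otimes N}]
\geq\tr[T^\Gamma(\tau^\Gamma)^{\otimes N}]=\tr[T\tau^{\otimes N}]\geq\tr[T\,C^{\otimes N}].\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:converse}
Let $p>p_+$, and put
\[
\eta=\min\Big\{\frac{\beta}{s_1s_2}-\alpha,\ \frac{\beta}{s_1^2}\Big\}>0,\qquad \kappa=F+(1-s_1^2)\,\eta>F .
\]
Then $\PL\geq\min\{1-q,\,q\kappa^N\}$ for every $N$. In particular, $R_N$ grows exponentially.
\end{theorem}

\begin{proof}
Take
\[
C=(\alpha+\eta)\,\psi+\sum_i(\beta-\eta s_i^2)\proj{ii}.
\]
Its diagonal entries are $\alpha s_i^2+\beta$. Its off-diagonal entries $(\alpha+\eta)s_is_j$ lie in $[\alpha s_is_j,\beta]$. Since $\beta-\eta s_i^2\geq\beta-\eta s_1^2\geq0$ and $\sum_i\proj{ii}\geq\psi$, we have $C\geq\kappa\psi$.

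By Lemma~\ref{lem:tester}, the operator $T$ of an LOCC strategy is separable, so $T^\Gamma\geq0$. Lemma~\ref{lem:dual} then gives $\tr[T\sigma^{\otimes N}]\geq\kappa^N\tr[T\Psi]$, and Eq.~\eqref{eq:ratio} finishes the proof.
\end{proof}

\subsection{The noise threshold}

\begin{theorem}\label{thm:threshold}
For every non-product bipartite gate, $p_-\leq p_*\leq p_+$.
\begin{enumerate}
\item[(a)] If $r=2$ or $U$ is flat, then $p_-=p_*=p_+$. In this case $R_N\to1$ whenever the Choi state of the noisy gate is entangled, $\limsup_N R_N\leq2$ at $p=p_+$, and $R_N$ grows exponentially for $p>p_+$.
\item[(b)] For all other gates, $p_*<p_+$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $p<p_-$ we have $G<F$, so $R_N\to1$ by Lemma~\ref{lem:global} and Theorem~\ref{thm:protocol}. Theorem~\ref{thm:converse} gives $p_*\leq p_+$.

(a) The number $\theta_-$ is a weighted average of the products $s_is_j$ with $i\neq j$. If $r=2$ or $U$ is flat, all these products equal $s_1s_2$, so $p_-=p_+$. At $p=p_+$ we then have $G=F$, and Theorem~\ref{thm:protocol} gives the factor $2$.

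(b) If $r\geq3$ and $U$ is not flat, then $s_{r-1}s_r<s_1s_2$. Indeed, equality would force $s_{r-1}=s_1$ and $s_r=s_2$, and hence a flat spectrum. Work first at $p=p_+$, where $\beta=\alpha s_1s_2$. Let
\[
\Pi=\sum_i\proj{ii},\qquad
X=\ket{r-1,r-1}\!\bra{r,r}+\ket{r,r}\!\bra{r-1,r-1},\qquad
C=\alpha\psi+\beta\,\Pi+\epsilon X .
\]
For small $\epsilon>0$ the entries of $C$ satisfy Eq.~\eqref{eq:C}, and
\[
C-F\psi=\beta(\Pi-\psi)+\epsilon X .
\]
On the range of $\Pi$, the first term is positive definite on the complement of $\ket\psi$. The Schur complement of that block is $2\epsilon s_{r-1}s_r+O(\epsilon^2)$. So $C-F\psi$ is positive definite on the range of $\Pi$ for small $\epsilon>0$. Hence $C\geq\kappa'\psi$ for some $\kappa'>F(p_+)$.

For $p<p_+$, the Choi states satisfy $\sigma_p\geq(p/p_+)\,\sigma_{p_+}$. By Lemma~\ref{lem:dual}, every LOCC strategy obeys
\[
\tr[T\sigma_p^{\otimes N}]\geq(\kappa'p/p_+)^N\,\tr[T\Psi].
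\]
If $p$ is close enough to $p_+$, then $\kappa'p/p_+>F(p)$, and $R_N$ grows exponentially by Eq.~\eqref{eq:ratio}.
\end{proof}

In case (b) the threshold is still located within a factor that depends only on $r$. Let $n=r(r-1)/2$ and $c=2/(1+\sqrt n)$. One of the $n$ numbers $w=s_is_j/(s_1s_2)$ with $i<j$ equals $1$. Hence
\[
\sum(w^2-cw)\geq1-c-(n-1)c^2/4=0,
\]
which means $\theta_-\geq c\,\theta_+$. For two-qubit gates $r\leq4$, so $\theta_->0.57\,\theta_+$.

\subsection{The optimal error for flat gates}

Flat gates include all Clifford gates, whose Choi states are stabilizer states, and all dual-unitary gates, whose Choi states are maximally entangled between Alice and Bob. For flat gates $G=\alpha/r+\beta r$.

A pure state of $N$ systems of dimension $r$ is \emph{absolutely maximally entangled} (AME) if all its reductions to at most $N/2$ systems are maximally mixed. Such states exist for $N\leq3$ and every $r$. For $r=2$ they also exist for $N=5,6$ \cite{Scott}.

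\begin{theorem}\label{thm:flat}
Let $U$ be flat, and put
\[
L_N=\sum_{k=0}^N\binom Nk\alpha^{N-k}\beta^k\,r^{\max\{0,\,2k-N\}} .
\]
Then $\PL\geq\min\{1-q,\,qL_N\}$, with equality whenever an AME state of $N$ systems of dimension $r$ exists. Moreover, for every $0<p\leq1$,
\[
\PL=q\,(F^N+G^N)(1+o(1)).
\]
\end{theorem}

\begin{proof}
\emph{Lower bound.} Let $v$ be a product vector between Alice and Bob. For a set $Q$ of $k$ uses, let $w_Q=(\bra{\psi}^{\otimes Q^c}\otimes\I)\ket{v}$, where $Q^c$ denotes the other uses. Expanding the tensor power gives
\begin{equation}\label{eq:expand}
\bra{v}\sigma^{\otimes N}\ket{v}=\sum_Q\alpha^{N-|Q|}\beta^{|Q|}\,\|w_Q\|^2 .
\end{equation}
The vector $w_Q$ is a sum of $r^{N-k}$ product vectors. Its overlap with $\ket{\psi}^{\otimes Q}$, which is maximally entangled of rank $r^k$, equals $\langle\Psi|v\rangle$. A unit vector of Schmidt rank at most $\ell$ has squared overlap at most $\ell/r^k$ with such a state \cite{TH}. Therefore
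\[
|\langle\Psi|v\rangle|^2\leq\min\{1,\,r^{N-2k}\}\,\|w_Q\|^2 .
\]
Inserting this in Eq.~\eqref{eq:expand} and summing over product vectors gives
\begin{equation}\label{eq:flatratio}
\tr[T\sigma^{\otimes N}]\geq L_N\,\tr[T\Psi]
\end{equation}
for every separable $T$. Now apply Eq.~\eqref{eq:ratio}.

\emph{Equality.} The parties prepare $N$ Choi states. Let $\phi$ be an AME state on Alice's Schmidt support $(\mathbb C^r)^{\otimes N}$. Let $g$ range over the $r^{2N}$ tensor products of Weyl operators. Alice measures with effects $r^{-N}\proj{g\phi}$ and rejects outside the support. Bob accepts if he finds the complex conjugate of $g\phi$. The ideal gate is always accepted.

Each $g\phi$ is again AME. Let $\rho_Q$ be its reduction to $Q$. For $v=g\phi\otimes\overline{g\phi}$ we find
\[
\|w_Q\|^2=r^{-(N-k)}\,\tr\rho_Q^2=r^{-(N-k)-\min\{k,\,N-k\}} .
\]
The effects have total weight $r^{2N}r^{-N}=r^N$. By Eq.~\eqref{eq:expand}, the noisy gate is accepted with probability exactly $L_N$. Either this test or always rejecting attains the lower bound.

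\emph{Asymptotics.} Splitting the sum at $k=N/2$ gives
\[
L_N=F^N\Pr\big[\mathrm{Bin}(N,\beta/F)\leq N/2\big]+G^N\Pr\big[\mathrm{Bin}(N,\beta r/G)>N/2\big].
\]
Note that $G-F=(r-1)(\beta-\alpha/r)$. The first probability tends to one unless $\beta\geq\alpha$, in which case $F^N=o(G^N)$. The second tends to one unless $\beta\leq\alpha/r^2$, in which case $G^N=o(F^N)$. Hence $L_N=(F^N+G^N)(1-o(1))$ in all cases. Since $F,G<1$, we have $qL_N<1-q$ for large $N$. Theorem~\ref{thm:protocol} supplies the matching upper bound.
\end{proof}

For a flat gate, $R_N$ therefore tends to $1$ below $p_+$, to $2$ at $p_+$, and to infinity above $p_+$.

\section{Examples}\label{sec:examples}

\subsection{The CNOT and SWAP gates}

For two qubits $F=1-15p/16$. The CNOT gate is flat with $r=2$, so
\[
\PL=q\Big[\Big(1-\frac{15p}{16}\Big)^N+\Big(\frac12-\frac{3p}{8}\Big)^N\Big](1+o(1)),\qquad p_*=\frac89 .
\]
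The sufficient condition $F\geq s_1^2$ from \cite{Nat} reaches only $p=8/15$. For one use, the optimal LOCC error with local ancillas is $\min\{1-q,\,q(1-7p/8)\}$. This improves on the value $\min\{1-q,\,q(1-3p/4)\}$ of \cite{BS} whenever the test is of any use.

The SWAP gate is flat with $r=4$, so $G=1/4$ and $p_*=4/5$. Here $L_1=1-3p/4$, so for a single use the test of \cite{BS} remains the best LOCC test even when local ancillas are allowed. For two uses, $L_2=\alpha^2+2\alpha\beta+16\beta^2$. This value is attained by sending halves of local Bell pairs through the gate twice and checking the pairs.

\subsection{Controlled gates}

A gate controlled by a qubit of one party has $r\leq2$, whatever the dimension of the other party. Theorem~\ref{thm:threshold}(a) thus gives its exact threshold. The controlled-phase gate $\mathrm{diag}(1,1,1,e^{i\gamma})$ with $0<\gamma\leq\pi$ has coefficients $\cos(\gamma/4)$ and $\sin(\gamma/4)$, so
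\[
p_*=\frac{8\sin(\gamma/2)}{1+8\sin(\gamma/2)} .
\]
For small angles $p_*\approx4\gamma$, whereas the condition $F\geq s_1^2$ reaches only $p\approx\gamma^2/15$.

\subsection{The square root of SWAP}

This gate has coefficients $(\sqrt{10},\sqrt2,\sqrt2,\sqrt2)/4$, so Theorem~\ref{thm:threshold}(b) applies. We find $16\,\theta_-=3(\sqrt5-1)$ and $16\,\theta_+=2\sqrt5$, and therefore $0.787<p_*<0.818$. Just below $p_+$, its noisy version has an entangled Choi state, yet LOCC is exponentially worse than the global optimum.

\section{What follows for states and for other noise?}\label{sec:states}

The analysis of $T$ in Sec.~\ref{sec:main} does not use the fact that $\psi$ is a Choi state. Let $\psi$ be any entangled pure state on a bipartite space of total dimension $M$. Let $\sigma=(1-p)\psi+p\,\I/M$, and define $F$, $G$ and $p_\pm$ as before with $M$ in place of $D^2$.

\begin{cor}\label{cor:states}
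If $p\leq p_-$ or $p\geq p_+$, the minimum LOCC error probability for discriminating $\psi^{\otimes N}$ from $\sigma^{\otimes N}$ decays with exponent $-\log\max\{F,G\}$. This holds for every $p$ if $\psi$ has Schmidt rank two or a flat spectrum, and in particular for all entangled two-qubit pure states.
\end{cor}

\begin{proof}
Theorem~\ref{thm:protocol} shows that this exponent is achievable. For $p\leq p_-$ it equals the global exponent $-\log F$.

For $p\geq p_+$ we have $G\geq F$. Apply Lemma~\ref{lem:dual} with
\[
C=\alpha\sum_is_i^2\proj{ii}+\beta\sum_{i,j}\ket{ii}\!\bra{jj}.
\]
This operator satisfies $\bra{\psi}C\ket{\psi}=G$ and $\tr\, C=\alpha+r\beta\leq1$. Write $Y=C^{\otimes N}$. A test on states has $0\leq T\leq\I$, so
\[
G^{N/2}=\big\|Y^{1/2}\ket{\Psi}\big\|
\leq\big\|Y^{1/2}T\ket{\Psi}\big\|+\big\|Y^{1/2}(\I-T)\ket{\Psi}\big\|
\leq\sqrt{\tr[TY]}+\sqrt{1-\tr[T\Psi]} .
\]
Since $\tr[TY]\leq\tr[T\sigma^{\otimes N}]$, the two error probabilities sum to at least $G^N/2$.
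\end{proof}

At $p=1$ this recovers the exponent of Hayashi and Owari \cite{HO}.

For a $d\times d$ maximally entangled state, $G=1/d$. Theorem~\ref{thm:protocol} and Eq.~\eqref{eq:flatratio} then show that the LOCC Stein exponent against the isotropic state of fidelity $F\geq1/d^2$ is $\min\{-\log F,\,\log d\}$. This holds at every fixed type-I error below one. It is the range complementary to the one solved in \cite{RSB}.

The protocol itself needs no twirling of the noise. By Eq.~\eqref{eq:W}, the operator $m^2\,\E W_\omega-\Psi$ is diagonal with entries at most $m^2$. Hence any channel with entanglement fidelity $F$ relative to $U$ is accepted with probability at most
\[
\frac{F^N+s_1^{2N}}{1-\sqrt m}+e^{-1/(2m)} .
\]
This reproduces Nathanson's worst-case exponent \cite{Nat}. The same protocol is thus asymptotically optimal against depolarizing noise for $p<p_-$ and retains that guarantee against all other noise.

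\section{Conclusion}\label{sec:conclusion}

We have extended the local optimality found in \cite{BS} from two qubits to all bipartite gates, in the many-use regime and against the best entangled, ancilla-assisted and adaptive strategy. The extension holds below a positive noise threshold and fails above it. For gates of Schmidt rank two and for flat gates, the threshold is the point at which the noisy gate becomes separable. For all other gates it is strictly smaller.

Three questions remain open. For non-flat gates with $r\geq3$, we have shown only that $p_-\leq p_*<p_+$. For non-flat gates above $p_+$, we have bounded the LOCC exponent between $-\log G$ and $-\log\kappa$ without determining it. Finally, our protocol uses collective measurements within each laboratory, and we have not shown that these have efficient circuits.

\end{document}
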